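\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Convergent Weighting of Unstable Periodic Orbits for Histograms of Chaotic Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that histograms of a chaotic time series can be predicted from an incomplete and unordered set of unstable periodic orbits. The weights solve a linear program built from the orbits and their linearized dynamics, with no symbolic dynamics and no chaotic trajectory. For a smooth flow with a unique hyperbolic Sinai-Ruelle-Bowen (SRB) measure, and a slowly increasing resolution, the weighted histograms converge in total variation whenever any nonnegative weighting of the same orbits converges to that measure. Uniform hyperbolicity is not required, and the value of the program bounds the limiting error. The result holds for the Lorenz attractor at $r=28$, and at $r=60$ provided that attractor has a unique SRB measure.
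\end{abstract}

\maketitle

Much of what can be measured reliably in a chaotic laser, circuit, or fluid is statistical. Two runs of an experiment give different time series but the same histogram, often with the same sharp peaks, because both sample the natural measure of the attractor. Unstable periodic orbits (UPOs) offer a way to predict this histogram as a weighted sum of the histograms of individual orbits. The obstacle is the choice of weights. A numerical search returns a library of whichever orbits it happens to find, and for most flows no symbolic dynamics is available to order the library or to tell what is missing from it.

Zoldi~\cite{Zoldi} studied this problem for the Lorenz equations and found numerically that weighting each UPO by its escape time reproduces the peaks of the $x$ histogram at $r=60$, where an approximate trace formula does not. In this paper we replace that empirical rule by one that is proved to converge. The new rule, which we call unstable-current weighting (UCW), keeps the advantages of escape-time weighting (ETW): it uses only data computed along the orbits, and it needs neither an ordering nor a complete set. It applies in any finite dimension and without uniform hyperbolicity, and its requirement on the library is the weakest possible for nonnegative weights.

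Trace formulas and cycle expansions~\cite{GOY,AAC} are justified for complete sets of UPOs of Axiom-A systems. The nonuniformly hyperbolic extension of Gelfert and Wolf~\cite{GW} still sums over all periodic points with prescribed hyperbolicity constants. Ordering by stability~\cite{DM} dispenses with symbols but not with completeness, as a recent test with over $15\,000$ orbits illustrates~\cite{Tufillaro}. Incomplete libraries are at present handled best by Markov weights~\cite{YHB,Page} and least-squares weights~\cite{LSW}. Both are fitted to a long chaotic trajectory, so the statistics to be predicted must first be sampled. We know of no earlier weighting that has been proved to converge on incomplete libraries without such input.

ETW does not have this property. It sets $w_j\propto\tau_j$, where $1/\tau_j$ is the sum of the positive Lyapunov exponents of UPO $j$~\cite{ZG,Zoldi}. Consider the tent map equal to $x/c$ on $[0,c]$ and to $(1-x)/(1-c)$ on $[c,1]$. Its natural measure is uniform, so the bin $[0,c]$ has mass $c$. All escape times lie between two positive constants. By the law of large numbers for binary words, all but a vanishing fraction of the cycles of length at most $n$ spend nearly half their time in $[0,c]$. Even with complete sets, ETW therefore gives this bin the limiting mass $1/2$. Zaks and Goldobin noted the same defect for equal weights~\cite{Zaks}. The logistic map tested in Ref.~\cite{Zoldi} hides the defect because it is conjugate to the case $c=1/2$.

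UCW instead treats the weights collectively. The natural measure is smooth along unstable manifolds, so it can carry a current in the unstable directions whose sources are bounded. We show that a measure that is singular along these manifolds can carry none, and we choose the weights that carry the largest current. Several ingredients have precedents. Currents along invariant manifolds go back to Ruelle and Sullivan~\cite{RS}, and integration by parts along unstable manifolds underlies linear response theory~\cite{Ruelle97,Response}. Stein importance sampling fixes the weights of given samples through identities of this type~\cite{LiuLee}. Convex programs over invariant measures appear in Refs.~\cite{KHM,BF}, where trajectory data select the natural measure. Closest in spirit, Magron, Forets, and Henrion~\cite{MFH} maximize the mass of an invariant measure with a bounded density. That criterion needs a density in every direction, which a volume-contracting attractor lacks.

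To define the weighting, let $f^t$ be the flow of a smooth vector field $F$ in $\mathbb R^d$, and let $\Omega$ be a compact invariant set containing the library. We rescale so that $\Omega\subset(-1,1)^d$, cut off $F$ away from $\Omega$, and regard the flow as acting on the torus $\mathbb R^d/2\pi\mathbb Z^d$. An \emph{SRB measure} is an ergodic probability measure that has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds~\cite{LY}. Fix an integer $u$ and a rate $\chi>0$, and let $\pi$ be the projection onto the first $u$ coordinates. Our hypothesis is the following.

\medskip
\noindent(H) \emph{$\Omega$ carries exactly one SRB measure $\mu$. Its exponents $\lambda_1\ge\dots\ge\lambda_d$ satisfy $\lambda_u>\chi$, $\lambda_{u+1}=0$, and $\lambda_{u+2}<-\chi$. At $\mu$-almost every point, $\pi$ is one-to-one on the unstable subspace.}
\medskip

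\noindent By Fubini's theorem the condition on $\pi$ holds after almost every rotation of the coordinates. Under (H), $\mu$ is the natural measure: it gives the time averages for a set of initial conditions of positive volume~\cite{PS}.

Sample each UPO over one period at equal time steps no longer than $h$. Given weights $w_j\ge0$ with $\sum_jw_j=1$, let $\langle\cdot\rangle$ be the weighted sum of the sample means over the orbits. The variational equations along an orbit give the matrices $D_n(X)=Df^{-n}(X)$ at each sample point $X$. Fix a constant $K\ge1$ and an integer resolution $N$. A \emph{current} at $X$ is a list $J=(a,v_1,\dots,v_u,s_1,\dots,s_u)$ of numbers $a,s_i$ and vectors $v_i\in\mathbb R^d$. Let $\mathcal C_N(X)$ be the polytope of currents satisfying
\begin{equation}
0\le a\le1,\qquad \pi v_i=a\,e_i,\qquad |s_i|\le K,\qquad |D_n(X)v_i|\le Ke^{-\chi n}
\label{poly}
\end{equation}
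for all $i$ and all integers $0\le n\le\ln N$. Here $|\cdot|$ is the maximum norm and $e_1,\dots,e_u$ is the standard basis of $\mathbb R^u$. The last inequality forces $v_i$ toward the unstable subspace. To discount points with too many unstable directions, let $q_n(X)$ be the $(u+2)$th largest singular value of $D_n(X)^{-1}$, and put
\begin{equation}
G_N(X)=\min_{0\le n\le\ln N}\min\{1,\,Ke^{-\chi n}/q_n(X)\}.
\end{equation}
UCW chooses the weights, together with a current in $\mathcal C_N(X)$ at each sample point, to
\begin{equation}
\text{maximize }\ \langle aG_N\rangle\quad\text{subject to}\quad
\bigl|\langle v_i\cdot\nabla\phi+s_i\phi\rangle\bigr|\le 1/N
\label{lp}
\end{equation}
for all $i$ and all Fourier modes $\phi=\cos(k\cdot X),\ \sin(k\cdot X)$ with $k\in\mathbb Z^d$ and $|k|\le N$. In the unknowns $w_j$ and $w_jJ$ this is a finite linear program. It is bounded, and it is feasible because $J=0$ is allowed. We call its maximum value $V$.

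Let $\nu_w=\sum_jw_j\mu_j$, where $\mu_j$ is the time-average measure of UPO $j$. Let $g$ be the recorded variable, a smooth function whose time derivative $\dot g=F\cdot\nabla g$ is nonzero $\mu$-almost everywhere. The predicted and true histograms are the image measures $g_*\nu_w$ and $g_*\mu$. We define the error $E$ as the total variation norm of their difference. It bounds the sum of the absolute bin errors for every choice of bins, so it controls arbitrarily sharp peaks. The quality of the library is measured by
\begin{equation}
\delta=h+\min_w d_W(\nu_w,\mu),
\end{equation}
where $d_W$ is the Wasserstein distance, the least mean of $|X-Y|$ over couplings of the two measures. Finally, set $\Lambda=\max\|DF\|$ and $\kappa=\chi+2\Lambda+3$.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (H). There are numbers $A_K>0$, tending to $1$ as $K\to\infty$, with the following properties. Fix $K$, take any sequence of libraries and resolutions with $N\to\infty$ and $h\to0$, and let $w$ be any optimal weights in Eq.~(\ref{lp}).}

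(i) \emph{If $N^\kappa\delta\to0$, then $\nu_w\to\mu$ weakly, $E\to0$, and $V\to A_K$.}

(ii) \emph{For arbitrary libraries, $\limsup V\le A_K$ and}
\begin{equation}
\limsup E\le2\,(1-\liminf V).
\label{bound}
\end{equation}
\medskip

No nonnegative weighting can converge to $\mu$ unless $\delta\to0$. Part (i) shows that this necessary condition is also sufficient when $N$ grows slowly enough. Part (ii) allows $N$ to be chosen without knowing $\delta$. Given a tolerance $\epsilon$, take $K$ with $A_K>1-\epsilon/2$, and use the largest $N\le1/h$ for which $V\ge1-\epsilon/2$. If $\delta\to0$, this $N$ tends to infinity by (i), and then $\limsup E\le\epsilon$ by (ii). If instead $A_K<1-\epsilon/2$, the selected $N$ stays bounded, which signals that $K$ must be raised.

The proof begins with the program at infinite resolution. Put $\mathcal C(X)=\bigcap_N\mathcal C_N(X)$ and $G=\inf_NG_N$. An \emph{exact current} of an invariant probability measure $\nu$ on $\Omega$ is a Borel field $J(X)\in\mathcal C(X)$ such that
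\begin{equation}
\int(v_i\cdot\nabla\phi+s_i\phi)\,d\nu=0\qquad\text{for all $i$ and all }\phi\in C^1 .
\label{exact}
\end{equation}
Let $A(\nu)\in[0,1]$ be the supremum of $\int aG\,d\nu$ over exact currents, and set $A_K=A(\mu)$. Three lemmas show that $\mu$ is the only maximizer of $A$. Constants $C$ below may depend on the flow, $\chi$, and $K$, but not on $N$ or the library.

\medskip
\noindent\textbf{Lemma 1.} \emph{$A(\mu)>0$ for every $K$, and $A(\mu)\to1$ as $K\to\infty$.}

\emph{Proof.} Fix $0<\epsilon<1/2$. Pesin theory~\cite{Ruelle79,BP} gives a compact set $P$ with $\mu(P)>1-\epsilon$ whose local unstable manifolds vary continuously and have uniform size and uniformly bounded $C^2$ norm. Their tangent vectors are contracted under $f^{-n}$ by a uniform constant times $e^{-\chi n}$. The conditional densities of $\mu$ on them have uniformly Lipschitz logarithms (Ref.~\cite{LY}, Corollary 6.1.4). By (H) we can choose $P$ and these manifolds to be uniformly transverse to the kernel of $\pi$.

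Divide $\mathbb R^u$ into cubes whose faces have zero $\pi_*\mu$-measure. If the cubes are small, then through almost every $X\in P$ there passes a piece of unstable manifold that is a graph $\Gamma(\xi)$, with $\pi\Gamma(\xi)=\xi$, over the open cube containing $\pi X$. Two graphs that meet lie in the same unstable manifold and over the same cube, and so coincide. Their union $S$ is thus partitioned into graphs, and $\mu(S)>1-\epsilon$. On each graph the conditional measure is $p(\xi)\,d\xi$, with $\ln p$ uniformly Lipschitz.

Choose a smooth $\beta:\mathbb R^u\to[0,1]$ that vanishes near the faces and satisfies $\int\beta\circ\pi\,d\mu>1-\epsilon$. Set $J=0$ off $S$, and on $S$ set
\begin{equation}
a=\beta,\qquad v_i=\beta\,\partial_i\Gamma,\qquad s_i=\partial_i\beta+\beta\,\partial_i\ln p .
\end{equation}
Then $(v_i\cdot\nabla\phi+s_i\phi)\,p=\partial_i(\beta\,p\;\phi\circ\Gamma)$ integrates to zero over each cube, which gives Eq.~(\ref{exact}). For large $K$ we have $J\in\mathcal C(X)$, and for every $K$ a small multiple of $J$ lies in $\mathcal C(X)$. By Oseledets' theorem, $n^{-1}\ln q_n\to\lambda_{u+2}<-\chi$ almost everywhere. Hence, almost everywhere, $G>0$ and $G\to1$ as $K\to\infty$. It follows that $A(\mu)>0$ and $\liminf_{K\to\infty}A(\mu)\ge1-2\epsilon$. $\square$

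\medskip
\noindent\textbf{Lemma 2.} \emph{If $\nu$ is ergodic and $A(\nu)>0$, then $\nu$ is an SRB measure.}

\emph{Proof.} Take an exact current with $\int aG\,d\nu>0$. If $\nu$ were a point mass, Eq.~(\ref{exact}) would force $v_i=0$ and $a=0$. So $\nu$ is not an equilibrium, and the flow direction has exponent zero. Where $a>0$, the $u$ vectors $v_i$ are independent and contract backward at rate $\chi$, so $\lambda_u(\nu)\ge\chi$. Where $G>0$, we have $q_n\le Ke^{-\chi n}/G$, so $\lambda_{u+2}(\nu)\le-\chi$. Thus $\nu$ has exactly $u$ positive exponents. By the unstable manifold theorem~\cite{Ruelle79,LY}, for almost every $X$ the set
\begin{equation}
W(X)=\Bigl\{Y:\ \limsup_{n\to\infty}n^{-1}\ln{\rm dist}(f^{-n}X,f^{-n}Y)<0\Bigr\}
\end{equation}
is an immersed $u$-dimensional manifold. Call a Borel set $Z$ of such points \emph{thin} if it meets each of these manifolds in a set of zero $u$-volume. We claim that
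\begin{equation}
\int_Za\,d\nu=0\qquad\text{for every thin }Z.
\label{thin}
\end{equation}

To isolate single unstable manifolds we use a smoothed version of the backward refining partitions of Ref.~\cite{LS}. For each $n\ge0$, take a smooth partition of unity $\{\eta_{n,\alpha}\}$ on the torus, with supports of diameter at most $e^{-\chi n/2}$ and with $\sum_\alpha|\nabla\eta_{n,\alpha}|\le Ce^{\chi n/2}$. Draw $X$ from $\nu$. Given $X$, draw independent labels $\alpha_n$ with probabilities $\eta_{n,\alpha_n}(f^{-n}X)$. A finite word $\omega=(\alpha_0,\dots,\alpha_n)$ then has conditional probability
$\Psi_\omega(X)=\prod_{l\le n}\eta_{l,\alpha_l}(f^{-l}X)$.
Summing over words of this length and using Eq.~(\ref{poly}) gives
\begin{equation}
\sum_\omega\Psi_\omega=1,\qquad
\sum_\omega|v_i\cdot\nabla\Psi_\omega|\le C\sum_{l\ge0}e^{\chi l/2}e^{-\chi l}\le C,
\label{words}
\end{equation}
uniformly in $n$.

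Let $m_\omega=\pi_*(a\Psi_\omega\nu)$, a measure on the $u$-torus. For $\psi\in C^1$ we have $v_i\cdot\nabla(\psi\circ\pi)=a\,(\partial_i\psi)\circ\pi$. So Eq.~(\ref{exact}) with $\phi=\Psi_\omega\,\psi\circ\pi$ reads
\begin{equation}
\int\partial_i\psi\,dm_\omega=-\int\psi\circ\pi\,\bigl(s_i\Psi_\omega+v_i\cdot\nabla\Psi_\omega\bigr)\,d\nu .
\end{equation}
Write ${\rm var}(m)=\sum_i\sup_{|\psi|\le1}\int\partial_i\psi\,dm$. By Eq.~(\ref{words}), $\sum_\omega{\rm var}(m_\omega)\le C$ for every $n$.

Now let $\nu^\alpha$ be the conditional law of $X$ given the infinite word $\alpha$, and put $m^\alpha=\pi_*(a\nu^\alpha)$. The conditional expectation of $m^\alpha$ given the initial word $\omega$ is $M_n=m_\omega/{\rm Prob}(\omega)$, so the mean of ${\rm var}(M_n)$ is at most $C$. Martingale convergence, applied to a countable dense set of test functions, gives $M_n\to m^\alpha$ weakly with probability one. Since var is lower semicontinuous, Fatou's lemma gives ${\rm var}(m^\alpha)<\infty$ with probability one. A measure of finite variation in this sense has a density~\cite{AFP}.

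The measure $\nu^\alpha$ is concentrated on the set $B_\alpha$ of points with $\eta_{n,\alpha_n}(f^{-n}X)>0$ for all $n$. Any two such points have $n$th preimages within $e^{-\chi n/2}$ of each other. If $B_\alpha$ meets $Z$, it therefore lies in a single manifold $W$, in which $Z\cap B_\alpha$ has zero volume. Then $\pi(Z\cap B_\alpha)$ has zero Lebesgue measure. Since $m^\alpha$ has a density, $\int_Za\,d\nu^\alpha=0$. Averaging over $\alpha$ proves Eq.~(\ref{thin}).

Suppose that $\nu$ is not SRB. Take a measurable partition subordinate to the unstable manifolds~\cite{LS,LY}, and discard a null set so that the cell of each remaining $X$ contains a neighborhood of $X$ in $W(X)$. Let $Z$ consist of the remaining points at which the conditional measure on the cell has infinite upper $u$-dimensional density. This set carries the singular parts of the conditional measures and has zero volume in each cell~\cite{AFP}. On each $W$ it meets only countably many cells, because these have disjoint nonempty interiors. So $Z$ is thin and $\nu(Z)>0$. By ergodicity, some image $f^tZ$ meets $\{a>0\}$ in a set of positive measure. This image is also thin, which contradicts Eq.~(\ref{thin}). $\square$

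\medskip
\noindent\textbf{Lemma 3.} \emph{If $\mu$ has weight $\theta$ in the ergodic decomposition of an invariant measure $\nu$, then $A(\nu)\le\theta A(\mu)$.}

\emph{Proof.} Take an exact current of $\nu$ and a Fourier mode $\phi$, and put $R=v_i\cdot\nabla\phi+s_i\phi$. For smooth $\Psi$, let $\Psi_T=T^{-1}\int_0^T\Psi\circ f^{-t}\,dt$. Backward contraction gives $v_i\cdot\nabla\Psi_T=O(1/T)$, so Eq.~(\ref{exact}) with test function $\phi\Psi_T$ yields $\int R\Psi_T\,d\nu\to0$. Let a star denote conditional expectation on the invariant sets. By the ergodic theorem,
\begin{equation}
\int R^*\Psi\,d\nu=\int R\,\Psi^*d\nu=0 .
\end{equation}
As $\Psi$ is arbitrary, $R^*=0$. That is, $R$ has zero mean in almost every ergodic component. The Fourier modes are countable and span a dense subspace of $C^1$, so $J$ is an exact current of almost every component. By Lemma 2 and (H), components other than $\mu$ contribute nothing to $\int aG\,d\nu$, and $\mu$ contributes at most $\theta A(\mu)$. $\square$

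\medskip
\emph{Proof of the Theorem.} We first bound $V$ from above. From any subsequence, extract another along which $V$ converges to some $V_\infty$ and the law of $(X,J)$ under $\langle\cdot\rangle$ converges weakly. Since $h\to0$, the limiting law $\nu$ of $X$ is also the limit of $\nu_w$, so it is invariant. For each fixed $M$ the condition $J\in\mathcal C_M(X)$ is closed and holds once $N\ge M$. Hence $J\in\mathcal C(X)$ almost surely in the limit.

The constraints in Eq.~(\ref{lp}) become equalities for every Fourier mode, and hence for every $\phi\in C^1$. Since $G_N\le G_M$ for $N\ge M$ and $G_M$ is continuous, $V_\infty$ is at most the limiting mean of $aG_M$. Letting $M\to\infty$ replaces $G_M$ by $G$. Finally, replace $J$ by its conditional expectation given $X$. This stays in the convex set $\mathcal C(X)$ and is an exact current of $\nu$. With $\theta$ as in Lemma 3, we obtain
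\begin{equation}
V_\infty\le A(\nu)\le\theta A(\mu)\le\theta .
\label{upper}
\end{equation}

Next we bound the histogram error along the same subsequence. Choose a smooth $\zeta$ with values in $[0,1]$ that vanishes near $\{\dot g=0\}$ and satisfies $\int\zeta\,d\mu>1-\epsilon$. For $\psi\in C^1(\mathbb R)$, the time derivative of $\psi(g)\zeta/\dot g$ has zero mean under the invariant measure $\nu_w$. Therefore
\begin{equation}
\int\psi'(g)\,\zeta\,d\nu_w=-\int\psi(g)\,F\cdot\nabla(\zeta/\dot g)\,d\nu_w .
\end{equation}
So the measures $g_*(\zeta\nu_w)$ have densities on a fixed interval with uniformly bounded variation. By Helly's theorem their weak convergence to $g_*(\zeta\nu)$ is convergence in $L^1$. The limit dominates $\theta g_*(\zeta\mu)$. Consequently $g_*\nu_w$ and $g_*\mu$ have a common part of mass at least $\theta(1-\epsilon)-o(1)$. As $\epsilon$ is arbitrary,
\begin{equation}
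\limsup E\le2(1-\theta).
\label{hist}
\end{equation}
Equations (\ref{upper}) and (\ref{hist}) prove (ii).

For (i) we transport an exact current $J$ of $\mu$ to the library. By the definition of $\delta$, there are weights and a coupling of $X\sim\mu$ with a weighted sample point $Y$ such that $\mathbb E|X-Y|\le C\delta$. Gronwall's inequality shows that $D_n$ and $D_n^{-1}$ have Lipschitz constants at most $Ce^{2\Lambda n}$. So $L=CN^{\chi+2\Lambda}$ is a Lipschitz constant for $G_N$ and for $e^{\chi n}D_n$ with $n\le\ln N$. Define
\begin{equation}
J'(Y)=\mathbb E\left[\frac{J(X)}{1+L|X-Y|}\,\Big|\,Y\right].
\end{equation}
Since $|e^{\chi n}D_n(Y)v_i(X)|\le K(1+L|X-Y|)$, convexity gives $J'(Y)\in\mathcal C_N(Y)$. The modes in Eq.~(\ref{lp}) have first derivatives at most $N$ and second derivatives at most $N^2$. Comparison with Eq.~(\ref{exact}) then bounds the residuals of $J'$ by $C(N^2+NL)\delta$, which is eventually below $1/N$ because $N^\kappa\delta\to0$. Thus $J'$ is feasible, and its objective is at least $\int aG\,d\mu-CL\delta$. Taking the supremum over $J$ gives
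\begin{equation}
\liminf V\ge A(\mu).
\label{lower}
\end{equation}
Since $A(\mu)>0$, Eqs.~(\ref{upper}) and (\ref{lower}) force $\theta=1$ and $V_\infty=A(\mu)$ for every subsequential limit. Hence $\nu_w\to\mu$ and $V\to A_K$, and $E\to0$ by Eq.~(\ref{hist}). $\square$

\medskip
We now apply the Theorem to the $x$ histogram of the Lorenz equations~\cite{Lorenz},
\begin{equation}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,
\end{equation}
with positive parameters. Let $\Omega$ be the maximal invariant set of a bounded trapping region, and let $\mu$ be an SRB measure on it. Volumes contract at the rate $\sigma+1+b$, so $u=1$ and $\lambda_3=-\lambda_1-(\sigma+1+b)$. Also $q_n\le e^{-(\sigma+1+b)n/3}$. Any $\chi$ smaller than both $\lambda_1$ and $(\sigma+1+b)/3$ is therefore allowed, and it gives $G_N=1$. With $\pi=g=x$, UCW simply maximizes the mean $x$ component of one vector $v$.

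The conditions on $\pi$ and $g$ hold automatically. Solutions are analytic in time, so if either condition failed on a set of positive measure, it would fail identically along a typical trajectory. If $\dot x\equiv0$, then $x=y$ is constant and $x(r-1-z)=0$, so the trajectory is an equilibrium or lies on the $z$ axis. If a nonzero solution $v$ of the variational equations has $v_x\equiv0$, those equations give $v_y\equiv0$ and then $xv_z\equiv0$. So $x\equiv0$, and the trajectory again lies on the $z$ axis. Such trajectories tend to an equilibrium and are not typical for $\mu$.

Libraries with $\delta\to0$ also exist. Li, Liang, and Liu~\cite{LLL}, extending Katok's closing lemma~\cite{Katok}, proved the following for smooth flows: an ergodic measure that is not an equilibrium, and whose only zero exponent is that of the flow direction, is a weak limit of periodic measures. Let $O_1,O_2,\dots$ be such a sequence of orbits for $\mu$. They eventually enter the trapping region and so lie in $\Omega$. Every sequence of libraries in which the $k$th contains $O_k$ has $\delta\to0$ as $h\to0$, whatever other orbits are included or omitted.

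At $\sigma=10$, $b=8/3$, $r=28$, Tucker~\cite{Tucker} proved that the Lorenz attractor exists and is singular hyperbolic. A transitive singular-hyperbolic attractor of a smooth three-dimensional flow has exactly one SRB measure~\cite{APPV,CYZ}. So (H) holds, and the Theorem applies to the $x$ histogram with no unproved assumption. ETW can fail on libraries for which UCW succeeds. Take the libraries $\{O,O_k\}$, where $O$ is a fixed UPO of the attractor. Uniform area expansion bounds the escape times of all its UPOs from above. ETW therefore keeps a weight on $O$ that is bounded away from zero, and it does not converge to $\mu$, which gives $O$ no mass.

At $r=60$ the lack of a symbolic dynamics is no obstacle. If the attractor has exactly one SRB measure, UCW converges to its histogram, including the peaks. We do not prove this hypothesis, but the program gives a criterion for the existence part. Lemma 1 and Eq.~(\ref{lower}) do not use uniqueness, so any SRB measure keeps $V$ bounded away from zero for small $\chi$ and suitable libraries. If there is no SRB measure, Lemma 2 and the proofs of Lemma 3 and Eq.~(\ref{upper}) give $V\to0$ for all libraries. Thus, at any parameter values, the Lorenz equations have an SRB measure on $\Omega$ exactly when $V$ can stay bounded away from zero, for some fixed $\chi$ and $K$, as $N\to\infty$ and $h\to0$.

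The orbits of an incomplete library and their linearized dynamics therefore suffice to determine weights that converge to the natural measure, whenever such nonnegative weights exist. The result is asymptotic. We obtain no rate of convergence, Eq.~(\ref{bound}) is not a guarantee at a fixed resolution, and we report no computations. How large $N$ and the library must be in practice, and whether the argument extends to partial differential equations, remain open.

\end{document}
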